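\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Stable division and essential normality]{Stable division and essential normality: a proof by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cH_d^{(t)}$ be the space on the unit ball of $\bC^d$ with reproducing kernel $(1-\langle z,w\rangle)^{-d-t-1}$, where $t\geq -d$ and $t>-3$.
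A theorem of Biswas and Shalit says that a polynomial ideal with the approximate stable division property has a $p$-essentially normal closure in $\cH_d^{(t)}$ for every $p>d$.
We give a short, self-contained proof for the whole range of $t$.
The theorems of Fang and Xia on principal ideals, on which the original proof rests, come out as a special case.
The analysis reduces to one integration by parts and the eigenvalues of a triangular matrix.
We then deduce stable division for quasi homogeneous ideals in $\bC[x,y]$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

\subsection{The setting}

Write $\bC[z]=\bC[z_1,\ldots,z_d]$, and let $H$ be a Hilbert space completion of $\bC[z]$ on which the coordinate multiplications $S_jh=z_jh$ are bounded.
The closure $\ol I$ of an ideal $I\subseteq\bC[z]$ is invariant under each $S_j$.
It is called {\em $p$-essentially normal} if the restrictions $V_j=S_j|_{\ol I}$ have all their commutators $[V_i,V_j^*]$ in the Schatten class $\cL^p$.
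The principal ideal generated by $f$ is denoted by $\langle f\rangle$.

\subsection{Exact and approximate stable division}

The following notions come from \cite{Sha11} and \cite{BS}.

\begin{definition}
An ideal $I\subseteq \bC[z]\subseteq H$ has the {\em approximate stable division property} if there exist $f_1,\ldots,f_k\in I$ and $A>0$ with the following property.
Whenever $h\in I$ and $\epsilon>0$, some $g_1,\ldots,g_k\in\bC[z]$ satisfy
\begin{equation}\label{eq:division}
\Big\|h-\sum_{l=1}^k g_lf_l\Big\|\leq\epsilon,
\qquad
\sum_{l=1}^k\|g_lf_l\|\leq A\|h\|.
\end{equation}
When this is possible with $\epsilon=0$, the ideal has the {\em stable division property}, and $\{f_1,\ldots,f_k\}$ is a {\em stable generating set}.
\end{definition}

\subsection{The spaces $\cH_d^{(t)}$}

Let $t\geq-d$ and put $\lambda=d+t+1\geq1$.
The space $\cH_d^{(t)}$ on the unit ball $\bB_d$ has kernel $(1-\langle z,w\rangle)^{-\lambda}$.
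The monomials form an orthogonal basis, with
\begin{equation}\label{eq:norm}
\|z^\alpha\|_t^2=\frac{\alpha!}{\lambda(\lambda+1)\cdots(\lambda+|\alpha|-1)}.
\end{equation}
We collect the routine consequences of this formula that will be needed.
The constants implicit in $\lesssim$ and $\asymp$ may depend on numerical parameters, such as $d$, $t$ or a degree bound, but not on the polynomials being estimated.

Let $R=\sum_jz_j\partial_j$, so that $Rz^\alpha=|\alpha|z^\alpha$, and let $D=(R+1)^{-1/2}$.
There are at most $(n+1)^{d-1}$ monomials of degree $n$, so $D\in\cL^{2p}$ for all $p>d$.
Since $\|z^\alpha\|_t^2\asymp(|\alpha|+1)\|z^\alpha\|_{t+1}^2$, for $g,h\in\bC[z]$ and fixed $a>0$ we have
\begin{equation}\label{eq:scale}
\begin{gathered}
\|h\|_{t+1}\asymp\|Dh\|_t,\qquad \|h\|_t\asymp\|(R+a)h\|_{t+2},\\
|\langle g,h\rangle_{t+1}|\lesssim\|g\|_{t+2}\|h\|_t .
\end{gathered}
\end{equation}

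By \eqref{eq:norm}, $S_j$ is a contraction on $\cH_d^{(t)}$ with adjoint $S_j^*=(R+\lambda)^{-1}\partial_j$.
Hence $(R+\lambda)S_j^*S_i=\delta_{ij}+S_i\partial_j$ and $(R+\lambda)S_iS_j^*=S_i\partial_j+S_iS_j^*$.
Subtracting,
\begin{equation}\label{eq:ambient}
[S_j^*,S_i]=(R+\lambda)^{-1}(\delta_{ij}-S_iS_j^*)\in\cL^p,\qquad p>d.
\end{equation}
With $j$ fixed, put $T_a=(R+a)^{-1}\partial_j$ for $a>0$, so that $S_j^*=T_{d+t+1}$ on $\cH_d^{(t)}$.
On homogeneous polynomials of degree $n\geq1$ we have $T_a-S_j^*=\frac{\lambda-a}{n-1+a}S_j^*$, and therefore
\begin{equation}\label{eq:change}
\|T_ah-T_{d+t+1}h\|_t\lesssim\|D^2h\|_t\lesssim\|h\|_{t+1}.
\end{equation}

Finally, let $\rho=1-|z|^2$.
For $s>-1$, let $v_s$ be the probability measure on $\bB_d$ with density proportional to $\rho^s$.
Integration in polar coordinates identifies $\cH_d^{(s)}$ with the weighted Bergman space, that is, the closure of $\bC[z]$ in $L^2(v_s)$ \cite{Zhu}.
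On this space $S_j^*h$ is the orthogonal projection of $\bar z_jh$.
We use $\|\cdot\|_s$ and $\langle\cdot,\cdot\rangle_s$ on all of $L^2(v_s)$.

\subsection{What this note is about}

Biswas and Shalit \cite{BS} proved that, for $t>-3$, approximate stable division implies $p$-essential normality in $\cH_d^{(t)}$ for all $p>d$.
This is Theorem \ref{thm:main} below.
Principal ideals trivially have stable division, and they carry nearly all of the difficulty.
Homogeneous principal ideals were treated by Guo and K.~Wang \cite{GW08}.
Douglas and K.~Wang \cite{DW11} removed homogeneity in the Bergman space, using pointwise estimates, a covering lemma and a series expansion of a commutator.
Fang and Xia reached $t>-2$ in \cite{FX13} and $-3<t\leq-2$ in a second paper \cite{FX18}.
The proof in \cite{BS} quotes both papers, and then passes to sums of principal submodules through results of Kennedy \cite{Ken15} and Arveson \cite{Arv07}.

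Later work on Bergman spaces allowed more general generators and domains \cite{DGW}, and an asymptotic form of stable division \cite{Wan18}.
Recently the homogeneous Arveson--Douglas conjecture was proved by Bruce and Dor-On \cite{BD26} and by Ding, X.~Fang and Tang \cite{DFT26a}.
The latter authors then obtained the conclusion of Theorem \ref{thm:main} for every polynomial ideal and every $t\geq-d$ \cite[Theorem 1.2]{DFT26b}.
Their theorem is much stronger than the one proved here.
Its proof is long, and involves Hilbert schemes, Whitney stratifications, boundary rescalings and a Gaussian uniqueness theorem.

Our aim is an elementary proof of the Biswas--Shalit theorem that uses none of these results and treats all $t>-3$ at once.
The point is that $\bar fg$ has the same modulus as $fg$, while its antiholomorphic derivatives fall on $\bar f$ alone.
Since $\bar fg$ has bounded degree in $\bar z$, these derivatives obey a Bernstein inequality (Lemma \ref{lem:bernstein}).
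This single inequality gives both the tangential and the radial estimate for $f$ (Lemma \ref{lem:key}), and an induction on the degree of $f$ does the rest.

Several ingredients have precedents.
The plan of controlling a commutator by tangential and radial estimates is that of \cite{DW11}.
Lemma \ref{lem:key} corresponds to Proposition 2.2 there, and the recursion \eqref{eq:recursion} is a terminating version of the series in Proposition 2.1 there.
The use of the norm $\|\cdot\|_{t+1}$ to detect Schatten class membership is from \cite{FX13}, and the compression formula \eqref{eq:compression} is standard \cite{Arv07}.
The passage from $fg$ to $\bar fg$ is modeled on the Newman--Shapiro identity in Fock space \cite{NS66}; a Fock space proof of the homogeneous principal case was given by Bauer (see the introduction of \cite{BD26}).
Deriving $L^2$ Bernstein inequalities from a symmetric differential operator is a familiar method for orthogonal polynomials \cite{BX25}.
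Our operator is a weighted ball analogue of the Kohn Laplacian on the sphere, whose spectrum was found by Folland \cite{Fol72}.
What appears to be new is that this method, applied to $\bar fg$, replaces all the harmonic analysis in the non-homogeneous case.

Section \ref{sec:main} contains the proof.
Section \ref{sec:quasi} is an application, which recovers the result of \cite{BS} on quasi homogeneous ideals without Gr\"obner bases.

\section{From stable division to essential normality in $\cH_d^{(t)}$}\label{sec:main}

Write $\bar\partial_j=\partial/\partial\bar z_j$ and $\bar R=\sum_j\bar z_j\bar\partial_j$.
Throughout, $m$ is a nonnegative integer.

\begin{lemma}\label{lem:bernstein}
Let $s>-1$, and let $F$ be a polynomial in $z$ and $\bar z$ of degree at most $m$ in $\bar z$.
Then
\[
\sum_{j=1}^d\|\bar\partial_jF\|_s^2-\|\bar RF\|_s^2\leq m\,\big\langle(R-\bar R+m+d+s)F,F\big\rangle_s .
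\]
\end{lemma}

\begin{proof}
Define
\[
L=(R+d+s)\bar R-\sum_j\partial_j\bar\partial_j .
\]
Let $F,G$ be any polynomials in $z,\bar z$, and put $X_j=\bar\partial_jF-z_j\bar RF$.
Then $\sum_j\bar z_jX_j=\rho\,\bar RF$.
Since $\partial_j\rho=-\bar z_j$, it follows that
\[
\sum_j\partial_j(\rho^sX_j)=\rho^s\Big(\sum_j\partial_j\bar\partial_jF-(R+d)\bar RF-s\bar RF\Big)=-\rho^sLF .
\]
Integrate $\sum_j\partial_j(\rho^sX_j\ol G)$ over $|z|<r$.
By the divergence theorem, the result is the surface integral of $\frac1{2r}\rho^{s+1}(\bar RF)\ol G$ over $|z|=r$.
This tends to $0$ as $r\to1$, because $s>-1$.
Thus
\begin{equation}\label{eq:parts}
\langle LF,G\rangle_s=\sum_j\langle X_j,\bar\partial_jG\rangle_s
=\sum_j\langle\bar\partial_jF,\bar\partial_jG\rangle_s-\langle\bar RF,\bar RG\rangle_s .
\end{equation}
In particular $L$ is symmetric.
So is $R-\bar R$, because $v_s$ is invariant under $z\mapsto e^{i\theta}z$.
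Hence, for each $n$,
\[
K=m(R-\bar R+m+d+s)-L
\]
is a self-adjoint operator on the finite dimensional space spanned by the monomials $z^\alpha\bar z^\beta$ with $|\alpha|\leq n$ and $|\beta|\leq m$.
Order these monomials by total degree.
The operators $R$ and $\bar R$ are diagonal and $\sum_j\partial_j\bar\partial_j$ lowers the degree, so the matrix of $K$ is triangular.
Its diagonal entries are
\begin{multline*}
m(|\alpha|-|\beta|+m+d+s)-(|\alpha|+d+s)|\beta|\\
=(m-|\beta|)(|\alpha|+m+d+s)\geq0 .
\end{multline*}
These are the eigenvalues of $K$, so $K\geq0$.
By \eqref{eq:parts}, this is the assertion.
\end{proof}

For $f\in\bC[z]$ of degree at most $m$, put
\[
\tilde f=mf-Rf .
\]
The terms of degree $m$ cancel.
Thus $\tilde f$ has degree at most $m-1$, and $\tilde f=0$ if $m=0$.

\begin{lemma}\label{lem:key}
Let $t\geq-d$ and $t>-3$.
For $f,g\in\bC[z]$ with $\deg f\leq m$,
\[
\sum_{j=1}^d\|(\partial_jf+\bar z_j\tilde f)g\|_{t+2}^2+\|\tilde fg\|_{t+3}^2\lesssim\|fg\|_{t+1}^2 .
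\]
\end{lemma}

\begin{proof}
Put $s=t+2>-1$, $h=fg$ and $F=\bar fg$.
Expanding the squares and using $Rf+\tilde f=mf$ gives
\[
\sum_j|\partial_jf+\bar z_j\tilde f|^2+\rho|\tilde f|^2=\sum_j|\partial_jf|^2-|Rf|^2+m^2|f|^2 .
\]
Let $Q<\infty$ be the integral of this function against $|g|^2\,dv_s$.
Since $\rho\,dv_s$ is a constant multiple of $dv_{s+1}$, the left side shows that $Q$ is comparable to the quantity we must estimate.
In particular $\|\tilde fg\|_{s+1}\lesssim Q^{1/2}$.
Since $\bar\partial_jF=\ol{\partial_jf}\,g$ and $\bar RF=\ol{Rf}\,g$, the right side and Lemma \ref{lem:bernstein} show that
\[
Q\leq m\,\big\langle(R-\bar R+2m+d+s)F,F\big\rangle_s .
\]
Now $\ol F\,(R-\bar R)F=(fRg)\bar h-h\,\ol{gRf}$ has the same real part as
\[
(fRg-gRf)\bar h=(Rh-2mh+2\tilde fg)\bar h .
\]
Using $|F|=|h|$ and then \eqref{eq:scale}, we obtain
\begin{align*}
Q&\leq m\re\big\langle(R+d+s)h+2\tilde fg,\,h\big\rangle_s\\
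&\lesssim\big(\|(R+d+s)h\|_{s+1}+\|\tilde fg\|_{s+1}\big)\|h\|_{s-1}\\
&\lesssim\big(\|h\|_{s-1}+Q^{1/2}\big)\|h\|_{s-1}.
\end{align*}
This quadratic inequality for $Q^{1/2}$ yields $Q\lesssim\|h\|_{s-1}^2$.
\end{proof}

The next estimate says that $S_j^*$ nearly preserves a principal ideal.

\begin{proposition}\label{prop:commutator}
Let $t\geq-d$ and $t>-3$, and fix $j$ and $c>m$.
For $f,g\in\bC[z]$ with $\deg f\leq m$,
\[
\|T_{d+t+1}(fg)-fT_cg\|_t\lesssim\|fg\|_{t+1}.
\]
\end{proposition}

\begin{proof}
We use induction on $m$, for all $t$ simultaneously.
Put $a=c-m>0$.
By \eqref{eq:change} it is enough to estimate $w=T_a(fg)-fT_cg$.
The product rule gives $(R+a)(fu)=f(R+c)u-\tilde fu$ for every $u\in\bC[z]$.
Taking $u=T_cg$, we find
\[
(R+a)w=\partial_j(fg)-f\partial_jg+\tilde fT_cg=g\,\partial_jf+\tilde fT_cg .
\]
If $m=0$, this shows that $w=0$.
If $m\geq1$, put $b=d+t+3$ and write
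\begin{equation}\label{eq:recursion}
(R+a)w=\big[g\,\partial_jf+T_b(\tilde fg)\big]-\big[T_b(\tilde fg)-\tilde fT_cg\big].
\end{equation}
The operator $T_b$ is the adjoint of $S_j$ on the Bergman space $\cH_d^{(t+2)}$.
So the first bracket is the orthogonal projection of $(\partial_jf+\bar z_j\tilde f)g\in L^2(v_{t+2})$ onto that space.
The second bracket is covered by the induction hypothesis, applied to $\tilde f$ with $t+2$ in place of $t$.
Hence, by \eqref{eq:scale} and Lemma \ref{lem:key},
\begin{align*}
\|w\|_t\asymp\|(R+a)w\|_{t+2}
&\lesssim\|(\partial_jf+\bar z_j\tilde f)g\|_{t+2}+\|\tilde fg\|_{t+3}\\
&\lesssim\|fg\|_{t+1}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Biswas--Shalit]\label{thm:main}
Let $t\geq-d$ and $t>-3$.
If an ideal $I\subseteq\bC[z]$ has the approximate stable division property in the norm of $\cH_d^{(t)}$, then its closure $\ol I$ in $\cH_d^{(t)}$ is $p$-essentially normal for every $p>d$.
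\end{theorem}

\begin{proof}
Fix $p>d$, and let $f_1,\ldots,f_k$ and $A$ be as in \eqref{eq:division}.
Let $P$ and $P_l$ be the orthogonal projections of $\cH_d^{(t)}$ onto $\ol I$ and $\ol{\langle f_l\rangle}$, and put $Y_j=(1-P)S_j^*$.
Choose $c>m=\max_l\deg f_l$.
Since $f_lT_cg\in I$, Proposition \ref{prop:commutator} and \eqref{eq:scale} give
\begin{equation}\label{eq:principal}
\|Y_j(f_lg)\|_t\lesssim\|f_lg\|_{t+1}\asymp\|D(f_lg)\|_t,\qquad g\in\bC[z].
\end{equation}
By continuity, $\|Y_jP_lu\|_t\lesssim\|DP_lu\|_t$ for all $u\in\cH_d^{(t)}$.
So $Y_jP_l$ is a bounded operator times $DP_l$, and it belongs to $\cL^{2p}$.

For $h\in I$ and $u\in\cH_d^{(t)}$, \eqref{eq:division} gives
\begin{align*}
|\langle h,u\rangle_t|&\leq\epsilon\|u\|_t+\sum_l|\langle g_lf_l,P_lu\rangle_t|\\
&\leq\epsilon\|u\|_t+A\|h\|_t\max_l\|P_lu\|_t .
\end{align*}
Let $\epsilon\to0$ and take the supremum over $h\in I$ with $\|h\|_t\leq1$.
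We get $\|Pu\|_t\leq A\max_l\|P_lu\|_t$, whence $P\leq A^2\sum_lP_l$.
Consequently
\[
0\leq Y_jPY_j^*\leq A^2\sum_lY_jP_lY_j^*\in\cL^p,
\]
and so $Y_jP\in\cL^{2p}$.
Finally, on $\ol I$ we have $V_i=PS_iP$ and $V_j^*=PS_j^*P$, which gives
\begin{equation}\label{eq:compression}
[V_i,V_j^*]=P[S_i,S_j^*]P-(Y_iP)^*(Y_jP).
\end{equation}
The first term lies in $\cL^p$ by \eqref{eq:ambient}, and the second is a product of two operators in $\cL^{2p}$.
\end{proof}

The companion result of \cite{BS}, in which division is assumed in the next norm of the scale, follows from the same estimate.

\begin{theorem}[Biswas--Shalit]\label{thm:variant}
Let $t\geq-d$ and $t>-3$.
If an ideal $I\subseteq\bC[z]$ has the stable division property in the norm of $\cH_d^{(t+1)}$, then its closure in $\cH_d^{(t)}$ is $p$-essentially normal for every $p>d$.
\end{theorem}

\begin{proof}
Let $P$ and $Y_j$ be as above.
Write $h\in I$ as $\sum_lg_lf_l$ with $\sum_l\|g_lf_l\|_{t+1}\leq A\|h\|_{t+1}$.
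Inequality \eqref{eq:principal} uses only that $f_l\in I$, so
\[
\|Y_jh\|_t\lesssim\sum_l\|g_lf_l\|_{t+1}\lesssim\|Dh\|_t .
\]
Thus $Y_jP\in\cL^{2p}$, and \eqref{eq:compression} finishes the proof.
\end{proof}

\begin{remark}
The hypothesis $t>-3$ serves only to make $\cH_d^{(t+2)}$ a weighted Bergman space, to which Lemma \ref{lem:bernstein} applies.
The argument does not reach $t\leq-3$; for that range see \cite{DFT26b}.
\end{remark}

\section{Quasi homogeneous ideals in $\bC[x,y]$}\label{sec:quasi}

Let $d=2$, and fix a pair ${\bf n}=(n_1,n_2)$ of positive integers.
The {\em weight} of $x^ay^b$ is $n_1a+n_2b$.
A polynomial is {\em ${\bf n}$-quasi homogeneous} if all its monomials have the same weight.
Biswas and Shalit proved stable division for ideals generated by such polynomials by estimating the steps of the division algorithm.
It also follows from the principal case of Theorem \ref{thm:main}, for any choice of quasi homogeneous generators.
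We begin by removing a greatest common divisor, a device used in \cite{GW08,BS}.

\begin{theorem}\label{thm:quasi}
Let $t\geq-2$, and let $I\subseteq\bC[x,y]$ be generated by nonzero ${\bf n}$-quasi homogeneous polynomials $f_1,\ldots,f_k$.
Then $\{f_1,\ldots,f_k\}$ is a stable generating set for $I$ in the norm of $\cH_2^{(t)}$.
\end{theorem}

\begin{proof}
Write $f_l=qp_l$, where $q=\gcd(f_1,\ldots,f_k)$.
Comparing the parts of highest and lowest weight in this product shows that $p_l$ is quasi homogeneous.
The $p_l$ have no common factor, so their common zero set in $\bC^2$ is finite.
It is invariant under $(x,y)\mapsto(\zeta^{n_1}x,\zeta^{n_2}y)$ for $\zeta\neq0$, so it is contained in $\{0\}$.
By the Nullstellensatz, the ideal generated by the $p_l$ contains all monomials of some degree $N$.

Let $M=\ol{\langle q\rangle}$ and $V_j=S_j|_M$.
By \eqref{eq:norm}, the operator $S_1^*S_1+S_2^*S_2=(R+2)(R+\lambda)^{-1}$ is a compact perturbation of the identity.
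By Theorem \ref{thm:main} for $\langle q\rangle$, the same is true of $V_1V_1^*+V_2V_2^*$ on $M$.
Hence $xM+yM$ has finite codimension in $M$.
By iteration so does $\sum_{a+b=N}x^ay^bM$, and therefore so does the larger space $\sum_lp_lM$.
This last space is the range of a bounded operator $M^k\to M$, and an operator range of finite codimension is closed.
It also contains $I$.
The open mapping theorem now provides $A$ such that every $h\in I$ can be written as
\[
h=\sum_lp_lu_l,\qquad u_l\in M,\qquad\sum_l\|p_lu_l\|_t\leq A\|h\|_t .
\]

Let $E$ be the orthogonal projection onto the span of the monomials of weight at most $r$, where $r$ is large enough that $Eh=h$.
Since $f_l$ is quasi homogeneous, $E$ maps $\langle f_l\rangle$, and hence also its closure, into a finite dimensional subspace of $\langle f_l\rangle$.
As $p_lu_l\in\ol{\langle f_l\rangle}$, we have $E(p_lu_l)=g_lf_l$ for a polynomial $g_l$.
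Then $h=\sum_lg_lf_l$ and $\sum_l\|g_lf_l\|_t\leq A\|h\|_t$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:quasi} together give the following known consequence (see \cite{BS} for its history).

\begin{corollary}
For $t\geq-2$ and $p>2$, every ideal of $\bC[x,y]$ generated by ${\bf n}$-quasi homogeneous polynomials has a $p$-essentially normal closure in $\cH_2^{(t)}$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Arv07} W. Arveson, \emph{Quotients of standard Hilbert modules}, Trans. Amer. Math. Soc. \textbf{359} (2007), 6027--6055.

\bibitem{BX25} T. Beberok and Y. Xu, \emph{On Bernstein inequalities on the unit ball}, arXiv:2511.09713.

\bibitem{BS} S. Biswas and O. M. Shalit, \emph{Stable division and essential normality: the non-homogeneous and quasi homogeneous cases}, arXiv:1504.03465.

\bibitem{BD26} C. Bruce and A. Dor-On, \emph{A proof of the Arveson--Douglas conjecture}, arXiv:2611.37464.

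\bibitem{DFT26a} L. Ding, X. Fang and X. Tang, \emph{The homogeneous Arveson--Douglas theorem}, arXiv:2611.41335.

\bibitem{DFT26b} L. Ding, X. Fang and X. Tang, \emph{Essential normality and Schatten estimates for polynomial submodules of the Drury--Arveson shift}, arXiv:2612.05981.

\bibitem{DGW} R. G. Douglas, K. Guo and Y. Wang, \emph{On the $p$-essential normality of principal submodules of the Bergman module on strongly pseudoconvex domains}, arXiv:1708.04949.

\bibitem{DW11} R. G. Douglas and K. Wang, \emph{A harmonic analysis approach to essential normality of principal submodules}, J. Funct. Anal. \textbf{261} (2011), 3155--3180; arXiv:1101.0774.

\bibitem{FX13} Q. Fang and J. Xia, \emph{Essential normality of polynomial-generated submodules: Hardy space and beyond}, J. Funct. Anal. \textbf{265} (2013), 2991--3008.

\bibitem{FX18} Q. Fang and J. Xia, \emph{On the essential normality of principal submodules of the Drury--Arveson module}, Indiana Univ. Math. J. \textbf{67} (2018).

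\bibitem{Fol72} G. B. Folland, \emph{The tangential Cauchy--Riemann complex on spheres}, Trans. Amer. Math. Soc. \textbf{171} (1972), 83--133.

\bibitem{GW08} K. Guo and K. Wang, \emph{Essentially normal Hilbert modules and $K$-homology}, Math. Ann. \textbf{340} (2008), 907--934.

\bibitem{Ken15} M. Kennedy, \emph{Essential normality and the decomposability of homogeneous submodules}, Trans. Amer. Math. Soc. \textbf{367} (2015), 293--311.

\bibitem{NS66} D. J. Newman and H. S. Shapiro, \emph{Certain Hilbert spaces of entire functions}, Bull. Amer. Math. Soc. \textbf{72} (1966), 971--977.

\bibitem{Sha11} O. M. Shalit, \emph{Stable polynomial division and essential normality of graded Hilbert modules}, J. London Math. Soc. \textbf{83} (2011), 273--289.

\bibitem{Wan18} Y. Wang, \emph{Essential normality -- a unified approach in terms of local decompositions}, arXiv:1812.03211.

\bibitem{Zhu} K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Graduate Texts in Mathematics 226, Springer, 2005.

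\end{thebibliography}

\end{document}
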